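\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title[Matrix actions and digit frequencies]{Matrix actions preserve digit frequencies only for normal continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\begin{abstract}
Vandehey proved that the image of a continued fraction normal number under a non-singular integer matrix is again normal. We prove a converse in which only single digits are counted: if each digit has the same limiting frequency in all the images of an irrational number $x$, then $x$ is continued fraction normal. In particular, the only numbers that remain simply normal under all rational affine maps are the normal ones. More generally, the digit counts of the images of any irrational $x$ determine the counts of all strings in $x$, up to reversal. The proofs use the cusp forms of the modular group.
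\end{abstract}

\maketitle

\section{Introduction}

A real number is simply normal to base $10$ if each digit occurs in its decimal expansion with limiting frequency $1/10$. It is normal if each string of $k$ digits occurs with limiting frequency $10^{-k}$. The first property is much the weaker, but enough instances of it add up to the second. Pillai \cite{Pillai} showed that a number which is simply normal to every base $10^k$ is normal, and Long \cite{Long} showed that no finite set of these bases is enough. Normality is also robust under arithmetic: by a theorem of Wall \cite{Wall}, it survives every non-constant affine map with rational coefficients. See Manai \cite{Manai} for the present state of this subject in integer bases.

This paper concerns the continued fraction expansion $x=\langle a_0;a_1,a_2,\dots\rangle$ of an irrational number. For a string $s=[c_1,\dots,c_l]$ of positive integers, let $C_s$ be the set of points of $[0,1)$ whose digits begin with $s$. Let $\mu$ be the Gauss measure $dt/((1+t)\log 2)$. We call $x$ \emph{CF-normal} if every string $s$ occurs in $a_1,a_2,\dots$ with limiting frequency $\mu(C_s)$. We call it \emph{simply normal} if every single digit $a$ occurs with limiting frequency
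\[
\mu_a=\mu(C_{[a]})=\log_2\Big(1+\frac1{a(a+2)}\Big).
\]

Mend\`es France \cite[pp.~17--18]{Mauduit} asked whether rational multiplication preserves simple normality, and Bugeaud \cite[Problem 10.56]{Bugeaud} asked the same about CF-normality. Vandehey \cite{Vandehey} solved Bugeaud's problem. He proved that if $x$ is CF-normal and $M=\sm\alpha\beta\gamma\delta$ is a non-singular integer matrix, then $Mx=(\alpha x+\beta)/(\gamma x+\delta)$ is CF-normal. His argument needs the frequencies of all strings, and he closed by repeating the question of Mend\`es France for rational multiplication and addition.

Our main result answers that question for each individual $x$. The answer is positive for the numbers covered by Vandehey's theorem and for no others. In fact, the values of the frequencies need not be prescribed at all.

\begin{thm}\label{thm:main}
For an irrational number $x$, the following are equivalent.
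\begin{enumerate}
\item $x$ is CF-normal.
\item $rx+r'$ is simply normal for all rational numbers $r>0$ and $r'$.
\item Every digit has a limiting frequency in $rx+r'$, and this frequency does not depend on the rational numbers $r>0$ and $r'$.
\end{enumerate}
\end{thm}

The implication $(1)\Rightarrow(2)$ is Vandehey's theorem and $(2)\Rightarrow(3)$ is trivial. What we prove is $(3)\Rightarrow(1)$. Condition (3) mentions neither strings nor the Gauss measure, and it does not assume that the frequencies add up to $1$. For example, the conjecture that all real algebraic numbers of degree at least $3$ are CF-normal is equivalent to the statement that their single-digit frequencies exist and coincide.

Theorem \ref{thm:main} reflects a fact about arbitrary continued fractions: the order of the digits of $x$ can be recovered by counting the digits of the numbers $Mx$. Let $p_k/q_k$ be the convergents of $x$. Let $N(x,Q)$ be the number of $k\ge0$ with $q_k\le Q$, and let $N_s(x,Q)$ be the number of these $k$ for which $a_{k+1},a_{k+2},\dots$ begins with $s$. We write $N_a$ for $N_{[a]}$, and $\bar s$ for the string $s$ read backwards. Put
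\[
\cM_n=\left\{\begin{pmatrix}k&j\\0&d\end{pmatrix}: k,d\in\N,\ kd=n,\ 0\le j<d\right\}.
\]

\begin{thm}\label{thm:strings}
Let $x$ and $x'$ be irrational and let $a_*\in\N$. Suppose that for every $n\in\N$ and every digit $a\ge a_*$,
\[
\sum_{M\in\cM_n}N_a(Mx,Q)=\sum_{M\in\cM_n}N_a(Mx',Q)+o(\log Q)\qquad(Q\to\infty).
\]
Then for every string $s$,
\[
N_s(x,Q)+N_{\bar s}(x,Q)=N_s(x',Q)+N_{\bar s}(x',Q)+o(\log Q).
\]
\end{thm}

The reversal cannot be removed. Let $x$ have period $[1,2,3]$ and let $x'$ be its Galois conjugate. The period of $Mx'$ is that of $Mx$ read backwards, so the hypothesis holds. Yet $[1,2]$ occurs in $x'$ only finitely often.

As in Long's theorem, infinitely many conditions are needed.

\begin{thm}\label{thm:finite}
For every finite set $\mathcal F$ of non-singular integer matrices there is a number $x$, not CF-normal, such that $Mx$ is simply normal for all $M\in\mathcal F$.
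\end{thm}

The closest earlier work on non-normal $x$ studies $Mx$ as $M$ becomes complicated. Einsiedler, Fishman and Shapira \cite{EFS} showed that the eventual bounds on the digits of the multiples $nx$ cannot be uniform in $n$. Aka and Shapira \cite{AS} showed that for quadratic $x$ and a prime $p$, the statistics of $p^kx$ approach those of $\mu$. Aka and Gonen Cohen \cite{AGC} have recently obtained results of this type under a positive entropy hypothesis. These theorems say that $Mx$ tends to forget $x$. Theorem \ref{thm:strings} goes in the opposite direction and reconstructs the statistics of $x$ from the deviations that remain. It makes no assumption on entropy or on the size of the digits.

\subsection{The idea and outline of the proof}

Part of the mechanism can be seen in base $10$. Suppose that $kx$ is simply normal to base $10$ for every $k\in\N$. The mean digit of $kx$ is $9/2$, so the fractional parts $\{10^ikx\}$ have mean $1/2$. An identity of Davenport expresses $\sin2\pi t$ through the functions $\{dt\}-1/2$, and it follows that $\sin(2\pi k10^ix)$ has mean $0$. Thus single digits already give half of Weyl's criterion.

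For continued fractions, we attach to each rational number an interval, and a digit $a$ of $x$ corresponds to an interval containing $a+1$ integers (Section \ref{sec:intervals}). The digits of the numbers $Mx$ tell us how many points of $\frac1k\Z$ these intervals contain. Davenport's identity then gives some information about the $k$th Fourier coefficient of the distribution of their midpoints. For any one $k$ this is far too little, since the coefficient depends on the length of the interval and we learn only a discrete sequence of its averages.

The missing information comes from modular symmetry, which ties the different $k$ together. In Section \ref{sec:lattices} we show that the distribution of the intervals comes from a measure $\nu$ invariant under the geodesic flow. In Section \ref{sec:unique} we sum our relations over $k$, with the Hecke eigenvalues of a cusp form as weights, and take a residue in the manner of Rankin and Selberg. Together with a differential equation, this determines the integral of every cusp form against $\nu$. The argument would fail for a holomorphic cusp form of weight $4$, but the modular group has none. Theorems \ref{thm:main} and \ref{thm:strings} are deduced in Section \ref{sec:proof}, and Theorem \ref{thm:finite} is proved in Section \ref{sec:finite}.

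The link between digits and geodesics is classical; see Series \cite{Series}. Functions with vanishing Riemann sums were studied by Loxton and Sanders \cite{LS}. We use the Kirillov model as Blomer and Harcos \cite{BH} do, following Motohashi and Venkatesh. Flow-invariant functionals on automorphic representations also appear in work on closed geodesics, such as \cite{LRS}.

\subsection{Notations and definitions}

Let $G=\mathrm{PGL}_2(\R)$ and $\Gamma=\mathrm{PGL}_2(\Z)$. We set
\[
A(\xi,y)=\begin{pmatrix}y&\xi\\0&1\end{pmatrix},\qquad
h_t=\begin{pmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
and $\Gamma_\infty=\{A(j,1):j\in\Z\}$. The elements $J$ and $A(0,-1)$ generate a subgroup $V\subset G$ of order $4$. The group $H=\{h_t\}V$ is the stabilizer of the unordered pair $\{-1,1\}$.

Every integer matrix of determinant $\pm n$ is uniquely of the form $\gamma M$ with $\gamma\in\mathrm{GL}_2(\Z)$ and $M\in\cM_n$. Since $\gamma$ changes only finitely many digits, it is enough to consider the matrices in the sets $\cM_n$.

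Measures are finite on compact sets, and vague convergence means convergence against continuous functions of compact support. Implied constants never depend on $Q$. Since $q_{k+2}\ge2q_k$, replacing $Q$ by a fixed multiple of $Q$ changes $N(x,Q)$ by $O(1)$.

\section{Matrices, digits and intervals}\label{sec:intervals}

Let $Y=(\R/\Z)\times(0,\infty)$. We regard $(\xi,y)\in Y$ as the open interval $(u,v)=(\xi-y,\xi+y)$, taken up to integer translation. Its mirror image is $(-\xi,y)$. For $a\in\N$, let $Y_a$ be the set of intervals containing exactly $a+1$ integers. For a string $s$, let $Y_s$ be the set of intervals having a translate with $-1\le u<0$ and $1/v\in C_s$. These sets are relatively compact, their boundaries consist of intervals with a rational endpoint, and $Y_{[a]}$ agrees with $Y_a$ off the boundary.

Let $x$ be irrational and let $r=p/q$ be a reduced fraction. Choose $\gamma\in\Gamma$ with $\gamma r=\infty$, and let $I(x,r)$ be the interval with endpoints $\gamma\infty$ and $\gamma x$. It is a point of $Y$, well defined up to mirror image, and its length is $1/(q|qx-p|)$. Let $\rho_{x,Q}$ be the measure on $Y$ obtained by placing mass $1/2$ on $I(x,r)$ and mass $1/2$ on its mirror image, for every $r$ with $1\le q\le Q$.

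\begin{lem}\label{lem:digits}
If $q\ge2$, then $I(x,r)$ contains at least two integers if and only if $r$ is a convergent $p_k/q_k$ of $x$, and in that case $I(x,r)\in Y_{a_{k+1}}$. For every string $s$,
\[
\rho_{x,Q}(Y_s)=\tfrac12\big(N_s(x,Q)+N_{\bar s}(x,Q)\big)+O(1).
\]
\end{lem}

\begin{proof}
For $r=p_k/q_k$, take $\gamma^{-1}=\sm{p_k}{p_{k-1}}{q_k}{q_{k-1}}$. Then
\[
I(x,r)=\big(-\langle0;a_k,\dots,a_1\rangle,\ \langle a_{k+1};a_{k+2},\dots\rangle\big),
\]
and the mirror image is a translate of
\[
\big(-\langle0;a_{k+2},a_{k+3},\dots\rangle,\ \langle a_{k+1};a_k,\dots,a_1\rangle\big).
\]
Conversely, suppose that $I(x,r)$ contains two integers. The number $\gamma\infty$ has denominator $q\ge2$, so we can choose $\gamma$ with $-1<\gamma\infty<0$ and $\gamma x>1$. Then $\gamma^{-1}=\sm p{p'}q{q'}$ with $0<q'<q$, and $r$ is a convergent by \cite[Theorem 172]{HW}. The counting formula follows from the two displays.
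\end{proof}

\begin{lem}\label{lem:permute}
For each rational $r$ there is a permutation $M\mapsto M'$ of $\cM_n$ such that $I(Mx,Mr)=M'I(x,r)$ up to mirror image. The denominators of $r$ and $Mr$ differ by a factor of at most $n$.
\end{lem}

\begin{proof}
Fix $\gamma$ with $\gamma r=\infty$ and define $M'\in\cM_n$ by $\gamma'M=M'\gamma$ with $\gamma'\in\mathrm{GL}_2(\Z)$. This is a permutation of $\cM_n$. Both $M$ and $M'$ fix $\infty$, so $\gamma'(Mr)=\infty$ and $\gamma'\{\infty,Mx\}=M'\gamma\{\infty,x\}$. Finally, $Mr=(kp+jq)/(dq)$, and any common factor of this numerator and denominator divides $n$.
\end{proof}

For a measure $\rho$ on $Y$, let $\rho^{(k)}$ be its image under the map $I\mapsto kI$. Among $b+1$ consecutive integers, the number of residue classes modulo $d$ that are represented exactly $a+1$ times is
\[
w_{a,d}(b)=\max\big(0,\ d-|b+1-(a+1)d|\big).
\]
This vanishes unless $ad\le b<(a+2)d$, and $w_{a,1}$ is the indicator function of $b=a$. For every interval $I$ we therefore have
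\begin{equation}\label{eq:decimate}
\#\{0\le j<d:(I+j)/d\in Y_a\}=\sum_b w_{a,d}(b)\,1_{Y_b}(I).
\end{equation}
Applying this to $dI$ and integrating against $\rho^{(k)}$ gives
\begin{equation}\label{eq:riemann}
\sum_{j=0}^{d-1}\rho^{(k)}\{I:I-j/d\in Y_a\}=\sum_bw_{a,d}(b)\,\rho^{(kd)}(Y_b).
\end{equation}

The Gauss measure corresponds to
\[
\rho_0=\frac{du\,dv}{(v-u)^2\log2}=\frac{d\xi\,dy}{2y^2\log2}.
\]
Direct integration gives $\rho_0(Y_s)=\mu(C_s)$ and $\rho_0^{(k)}=k\rho_0$. Since $\rho_0$ is translation invariant, \eqref{eq:riemann} shows that
\begin{equation}\label{eq:fixed}
\sum_bw_{a,d}(b)\,\mu_b=\mu_a.
\end{equation}

\section{Measures on the space of lattices}\label{sec:lattices}

Let $X=\Gamma\backslash G$. We identify $\Gamma g$ with the lattice of row vectors $\Z^2g$, where $g$ is scaled to have determinant $\pm1$. A measure on $X$ will be called \emph{invariant} if it is invariant under right translation by $H$.

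Every $g\in G$ with $g(1),g(-1)\ne\infty$ is uniquely of the form $A(\xi,y)h$ with $y>0$ and $h\in H$. Here $\xi\pm y$ are the two points $g(\pm1)$. This identifies $Y\times H$ with an open subset of $\Gamma_\infty\backslash G$. On this set, the lift of an invariant measure $\nu$ is the product of a measure $\rho_\nu$ on $Y$ with the Haar measure $dh$ of $H$ that restricts to $dt$ on $\{h_t\}$.

For functions $f$ on $Y$ and $\beta$ on $\R$, let $P_{f,\beta}(g)$ be the sum of $f(\xi,y)\beta(t)$ over those $\gamma\in\Gamma_\infty\backslash\Gamma$ for which $\gamma g$ has the form $A(\xi,y)h_t$ with $y>0$. Unfolding gives
\begin{equation}\label{eq:unfold}
\int_X\varphi P_{f,\beta}\,d\nu=\int_Yf(\xi,y)\int_\R\beta(t)\,\varphi(A(\xi,y)h_t)\,dt\,d\rho_\nu
\end{equation}
for bounded Borel functions, with $f$ and $\beta$ of compact support. If $f$ and $\beta$ are also continuous, then $P_{f,\beta}\in C_c(X)$. Hence $\nu\mapsto\rho_\nu$ is continuous for vague convergence. We normalize the Haar measure $m$ of $X$ so that $\rho_m=\rho_0$.

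If $g(1)$ or $g(-1)$ lies in $\mathbb Q\cup\{\infty\}$, then $\Gamma gh_t$ diverges in one direction of time. By Poincar\'e recurrence, such points form a null set for every finite invariant measure $\nu$. In particular, $\rho_\nu$ then gives no mass to intervals with a rational endpoint.

The Hecke operators $T_n\varphi(g)=\sum_{M\in\cM_n}\varphi(Mg)$ preserve $C_c(X)$ and commute with right translations. They act on measures by duality. As $\gamma$ runs over representatives of $\Gamma_\infty\backslash\Gamma$ and $M$ over $\cM_n$, each of the products $\gamma M$ and $M\gamma$ runs once through the integer matrices of determinant $\pm n$, modulo sign and left multiplication by $\Gamma_\infty$. So $T_nP_{f,\beta}=P_{f',\beta}$, where $f'(I)=\sum_Mf(MI)$. By \eqref{eq:decimate},
\begin{equation}\label{eq:hecke}
\rho_{T_n\nu}(Y_a)=\sum_{kd=n}\sum_bw_{a,d}(b)\,\rho_\nu^{(k)}(Y_b).
\end{equation}
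This system is triangular. The term $d=1$ is $\rho_\nu^{(n)}(Y_a)$, and the other terms involve only $k<n$ and $b\ge a$.

For irrational $x$, let $g_x=2^{-1/2}\sm{x+1}{x-1}11$, so that $g_x(1)=x$ and $g_x(-1)=\infty$. Define a measure $\nu_{x,Q}$ of total mass $2\log Q$ by
\[
\int_X\varphi\,d\nu_{x,Q}=\frac12\sum_{\kappa\in V}\int_0^{\log Q}\varphi(g_xh_t\kappa)\,dt.
\]

\begin{lem}\label{lem:limit}
Suppose that $Q_i,L_i\to\infty$ and that $\nu_{x,Q_i}/L_i\to\nu$ vaguely. Then $\nu$ is invariant and $\rho_{x,Q_i}/L_i\to\rho_\nu$ vaguely. If $\nu$ is finite, then
\[
\frac{N_s(x,Q_i)+N_{\bar s}(x,Q_i)}{2L_i}\to\rho_\nu(Y_s),\qquad
\frac1{L_i}\sum_{M\in\cM_n}N_a(Mx,Q_i)\to\rho_{T_n\nu}(Y_a).
\]
\end{lem}

\begin{proof}
Translation by a fixed element of $H$ changes $\nu_{x,Q}$ by $O(1)$ in total variation, so $\nu$ is invariant.

Take $f\in C_c(Y)$ and an even $\beta\in C_c(\R)$ of integral $1$. Group the terms of $P_{f,\beta}$ according to $r=p/q=\gamma^{-1}\infty$. The contribution of $r$ to $\int P_{f,\beta}\,d\nu_{x,Q}$ is
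\[
\frac{f(\xi,y)+f(-\xi,y)}2\int_0^{\log Q}\beta(t-t_r)\,dt,
\]
where $(\xi,y)=I(x,r)$ and
\[
t_r=\tfrac12\log\frac q{|qx-p|}=\log q+\tfrac12\log 2y.
\]
On the support of $f$ we have $y\asymp1$. Thus the integral is $1$ for $q\le Q$ and $0$ for $q>Q$, unless $q\asymp1$ or $q\asymp Q$. There are only $O(1)$ such exceptions, because fractions with $q\asymp Q$ are $\gg Q^{-2}$ apart and the relevant ones lie within $O(Q^{-2})$ of $x$. Hence
\[
\int P_{f,\beta}\,d\nu_{x,Q}=\int f\,d\rho_{x,Q}+O(1),
\]
and \eqref{eq:unfold} gives the vague convergence.

If $\nu$ is finite, the boundary of $Y_s$ is null, and Lemma \ref{lem:digits} gives the first limit. For $M\in\cM_n$ we have $Mg_x=g_{Mx}h_t$ for some $t$, since both sides have positive determinant and agree at $\pm1$. So $\sum_M\nu_{Mx,Q}$ differs from $T_n\nu_{x,Q}$ by $O(1)$ in total variation. The same argument now gives the second limit.
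\end{proof}

The next lemma recovers $\nu$ from the very short intervals.

\begin{lem}\label{lem:short}
Let $\nu$ be invariant and let $y_0>0$. If $\nu(X)=\infty$, then $\eta\,\rho_\nu\{\eta<y\le y_0\}\to\infty$ as $\eta\to0$. If $\nu$ is finite, then $\rho_\nu\{\eta<y\le y_0\}=O(1/\eta)$, and for every $\varphi\in C_0(X)$,
\begin{equation}\label{eq:residue}
\lim_{z\to1^+}(z-1)\int_{y\le y_0}y^z\varphi(A(\xi,y))\,d\rho_\nu=\frac3{\pi^2}\int_X\varphi\,d\nu.
\end{equation}
\end{lem}

\begin{proof}
Let $f_\eta$ be the indicator function of $\eta<y\le y_0$, where $\eta<1$. Let $\beta\ge0$ be continuous, of integral $1$, and supported in $[-1,1]$. The normalized bottom row of $A(\xi,y)h_t$ is $y^{-1/2}(\sinh t,\cosh t)$. So $P_{f_\eta,\beta}(g)$ counts, with weight $\beta(t)$, the primitive vectors $R(\sinh t,\cosh t)$ of $\Z^2g$ with $y_0^{-1/2}\le R<\eta^{-1/2}$. The area element is $R\,dR\,dt$ and primitive vectors have density $6/\pi^2$. Therefore
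\[
\eta P_{f_\eta,\beta}(g)\to3/\pi^2\qquad\text{for every }g.
\]
The first assertion follows from \eqref{eq:unfold} and Fatou's lemma.

A unimodular lattice has at most $2+2\pi R^2$ primitive vectors of length at most $R$. Indeed, if there are more than two, then those which are consecutive in angle span non-overlapping triangles with the origin, each of area at least $1/2$. Thus $\eta P_{f_\eta,\beta}$ is bounded uniformly in $g$ and $\eta$. For finite $\nu$, this gives the bound $O(1/\eta)$ and allows dominated convergence in \eqref{eq:unfold}. Since $\varphi$ is uniformly continuous, we may then shrink the support of $\beta$ to obtain
\[
D(\eta):=\eta\int_{\eta<y\le y_0}\varphi(A(\xi,y))\,d\rho_\nu\longrightarrow\frac3{\pi^2}\int_X\varphi\,d\nu.
\]
The integral on the left of \eqref{eq:residue} equals $z\int_0^{y_0}\eta^{z-2}D(\eta)\,d\eta$, and \eqref{eq:residue} follows.
\end{proof}

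\section{A uniqueness theorem}\label{sec:unique}

Theorems \ref{thm:main} and \ref{thm:strings} both rest on the following result.

\begin{thm}\label{thm:unique}
Let $\nu$ and $\nu'$ be finite invariant measures on $X$, and let $a_*\in\N$. If $\rho_\nu^{(k)}(Y_a)=\rho_{\nu'}^{(k)}(Y_a)$ for all $k\ge1$ and $a\ge a_*$, then $\nu=\nu'$.
\end{thm}

We keep these hypotheses throughout the section. Put $\sigma=\rho_\nu-\rho_{\nu'}$ and
\[
\psi_a(y)=\begin{cases}|\sin2\pi y|,&a\le2y\le a+2,\\0,&\text{otherwise.}\end{cases}
\]
Note that $\psi_a$ is a Lipschitz function.

\subsection{Lemmas for Theorem \ref{thm:unique}}

\begin{lem}\label{lem:fourier}
The measures $\rho_\nu$ and $\rho_{\nu'}$ have the same projection to the $y$-axis. Moreover, for all $k\ge1$ and $a\ge a_*$,
\begin{equation}\label{eq:fourier}
\int_Y\psi_a(ky)\cos(2\pi k\xi)\,d\sigma=0.
\end{equation}
\end{lem}

\begin{proof}
For $\tau\in\R/\Z$, put $F(\tau)=\sigma^{(k)}\{I:I-\tau\in Y_a\}$. For a fixed interval $I=(u,v)$, the set of $\tau$ with $I-\tau\in Y_a$ is the image in $\R/\Z$ of
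\begin{equation}\label{eq:arc}
(u,u+1]\cap[v-a-1,v-a).
\end{equation}
It is empty unless $a\le v-u\le a+2$, so $F$ has bounded variation. Also $F$ is continuous at rational points, since rational endpoints carry no mass. By \eqref{eq:riemann} and the hypothesis,
\[
\sum_{j=0}^{d-1}F(j/d)=0\qquad\text{for every }d\ge1.
\]
Letting $d\to\infty$ gives $\int_0^1F=0$.

Let $((t))=\{t\}-\frac12$ for $t\notin\Z$ and $((t))=0$ for $t\in\Z$. Integration by parts on $\R/\Z$ gives
\[
\int((d\tau))\,dF(\tau)=\sum_{j=0}^{d-1}F(j/d)-d\int_0^1F=0.
\]
Davenport \cite{Davenport} proved that
\[
\sum_{d=1}^\infty\frac{\operatorname{mob}(d)}d\,((d\tau))=-\frac1\pi\sin2\pi\tau
\]
uniformly in $\tau$, where $\operatorname{mob}$ is the M\"obius function. Hence $\int\sin2\pi\tau\,dF(\tau)=0$, that is, $\int_0^1F(\tau)\cos2\pi\tau\,d\tau=0$.

The integral of $\cos2\pi\tau$ over \eqref{eq:arc} is $\pm(\sin2\pi v-\sin2\pi u)/2\pi$. The sign is positive when $a\le v-u\le a+1$ and negative when $a+1\le v-u\le a+2$. In both cases the integral equals $(-1)^a\psi_a(y)\cos(2\pi\xi)/\pi$, and Fubini's theorem gives \eqref{eq:fourier}.

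The length of \eqref{eq:arc} is $\max(0,1-|2y-a-1|)$. So $\int_0^1F=0$ says that
\[
\int_Y\max(0,1-|2ky-a-1|)\,d\sigma=0.
\]
For large $k$, the piecewise linear interpolant of a given $f\in C_c(0,\infty)$ at the points of $\frac1{2k}\Z$ is a combination of these functions with $a\ge a_*$. Letting $k\to\infty$ gives $\int f(y)\,d\sigma=0$.
\end{proof}

\begin{lem}\label{lem:ode}
Let $\omega\ne2$ be real, and let $B$ be a solution on $(0,\infty)$ of
\begin{equation}\label{eq:ode}
B''+(4\pi^2-\omega y^{-2})B=0.
\end{equation}
If $\int_0^\infty\psi_a(y)B(y)y^{-2}\,dy=0$ for all $a\ge a_*$, then $B=0$.
\end{lem}

\begin{proof}
The function $b(t)=B(t/2)$ satisfies $b''+(\pi^2-\omega t^{-2})b=0$. This is a form of Bessel's equation. By the standard expansions at infinity, it has a basis of solutions
\[
b_1(t)=\sin\pi t+O(t^{-1}),\qquad b_2(t)=\cos\pi t-\frac{\omega}{2\pi t}\sin\pi t+O(t^{-2}).
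\]
Put $S_a(b)=\int_a^{a+1}b(t)\sin(\pi t)\,t^{-2}dt$. The hypothesis says that $S_a(b)=S_{a+1}(b)$ for $a\ge a_*$. Since $S_a(b)\to0$, all these numbers vanish.

Integration by parts gives
\[
\int_a^{a+1}\frac{\sin2\pi t}{2t^2}\,dt=\frac1{4\pi}\Big(\frac1{a^2}-\frac1{(a+1)^2}\Big)+O(a^{-4})=\frac1{2\pi a^3}+O(a^{-4}).
\]
Consequently
\[
S_a(b_1)=\frac1{2a^2}+O(a^{-3}),\qquad S_a(b_2)=\frac{2-\omega}{4\pi a^3}+O(a^{-4}).
\]
Writing $b=c_1b_1+c_2b_2$, we find first that $c_1=0$ and then that $c_2=0$.
\end{proof}

We now recall some standard facts about cusp forms; see \cite[Sections 1 and 2]{BH}. The cuspidal subspace of $L^2(X,m)$ is an orthogonal sum of irreducible representations $\Pi$ of $G$. On each of them, $T_n$ acts by a scalar $\sqrt n\,\lambda(n)$, and trivially $\lambda(n)=O(n)$. Let $\Pi^\infty$ be the space of smooth vectors of $\Pi$, which is contained in $C_0(X)$. For $\varphi\in\Pi^\infty$ and $y\in\R^\times$, put
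\[
W_\varphi(y)=\int_0^1\varphi(A(\xi,y))e^{-2\pi i\xi}\,d\xi.
\]
We shall use the following.
\begin{itemize}
\item[(K1)] We have
\[
\varphi(A(\xi,y))=\sum_{k\ne0}\frac{\lambda(|k|)}{|k|^{1/2}}W_\varphi(ky)e^{2\pi ik\xi}.
\]
\item[(K2)] (The Kirillov model.) The map $\varphi\mapsto W_\varphi$ is injective on $\Pi^\infty$, and its image contains $C_c^\infty(\R^\times)$. We write $\varphi_W$ for the preimage of $W$.
\item[(K3)] With $\mathsf e=\sm0100$, $\mathsf f=\sm0010$ and $\mathsf h=\sm100{-1}$, the Casimir element $\frac14\mathsf h^2-\frac12\mathsf h+\mathsf{ef}$ acts on $\Pi^\infty$ by a real scalar $\omega$. If $\Pi$ comes from a Maass form, then $\omega<0$. Otherwise it comes from a holomorphic cusp form of weight $2j\ge12$, and $\omega=j(j-1)$. In particular, $\omega\ne2$.
\end{itemize}
Directly from the definition, right translation of $\varphi$ by $A(\eta,1)$ multiplies $W_\varphi(y)$ by $e^{2\pi i\eta y}$. Right translation by $A(0,c)$ replaces it by $W_\varphi(cy)$.

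\begin{lem}\label{lem:kirillov}
Fix $\Pi$. The map $W\mapsto\varphi_W$ extends to a linear map from the Lipschitz functions of compact support in $\R^\times$ to $C_0(X)$. The extension satisfies {\rm(K1)}, and $\|\varphi_W\|_\infty\ll\|W'\|_2$ for $W$ supported in a fixed compact set. There is a solution $B$ of \eqref{eq:ode} such that, for all such $W$,
\begin{equation}\label{eq:bessel}
\int_X\varphi_W\,d(\nu-\nu')=\int_0^\infty\big(W(y)+W(-y)\big)B(y)\,\frac{dy}y.
\end{equation}
\end{lem}

\begin{proof}
First let $W$ be smooth, and write $W(y)=\int\widehat W(\eta)e^{2\pi i\eta y}d\eta$. Fix $\chi\in C_c^\infty(\R^\times)$ equal to $1$ on the given compact set. Then
\[
\varphi_W(g)=\int_\R\widehat W(\eta)\,\varphi_\chi(gA(\eta,1))\,d\eta,
\]
because both sides are smooth vectors with the same image under the map in (K2). Hence
\[
\|\varphi_W\|_\infty\le\|\widehat W\|_1\|\varphi_\chi\|_\infty\ll\|W'\|_2.
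\]
The extension is obtained by mollifying $W$. The sum in (K1) is finite for each $y$, so it passes to the limit. It remains to prove \eqref{eq:bessel} for smooth $W$.

By the bound just proved, there is a distribution $B$ on $(0,\infty)$ such that $\int\varphi_W\,d(\nu-\nu')=\langle B,W/y\rangle$ for $W\in C_c^\infty(0,\infty)$. On the functions $W_\varphi$, the element $\mathsf e$ acts as $2\pi iy$ and $\mathsf h$ acts as $2y\frac d{dy}$. So $\frac14\mathsf h^2-\frac12\mathsf h$ acts as $y^2\frac{d^2}{dy^2}$, and (K3) gives $\mathsf fW=(\omega W-y^2W'')/(2\pi iy)$. Therefore
\[
(\mathsf e+\mathsf f)W=-\frac y{2\pi i}\Big(W''+(4\pi^2-\omega y^{-2})W\Big).
\]
Since $\mathsf e+\mathsf f$ generates $h_t$, the integral of $(\mathsf e+\mathsf f)\varphi_W$ against a finite invariant measure is zero. Thus $B$ satisfies \eqref{eq:ode} as a distribution, and hence it is a smooth solution. Invariance under $A(0,-1)\in H$ handles the negative half-line.
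\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}

Fix a cuspidal representation $\Pi$ and a digit $a\ge a_*$. For $z\in\mathbb C$, put $W_z(y)=\frac12|y|^{-z}\psi_a(|y|)$. By Lemma \ref{lem:kirillov}, the map $z\mapsto\varphi_{W_z}$ is an entire function with values in $C_0(X)$, and for $y>0$,
\begin{equation}\label{eq:series}
y^z\varphi_{W_z}(A(\xi,y))=\sum_{k=1}^\infty\frac{\lambda(k)}{k^{z+1/2}}\,\psi_a(ky)\cos(2\pi k\xi).
\end{equation}
Both sides vanish for $y>y_0=a/2+1$. By the bound in Lemma \ref{lem:short}, the function
\[
Z(z)=\int_{y\le y_0}y^z\varphi_{W_z}(A(\xi,y))\,d\sigma
\]
is holomorphic for $\operatorname{Re}z>1$. The same bound gives $\int\psi_a(ky)\,d|\sigma|=O(k)$. So for large $\operatorname{Re}z$ we may integrate \eqref{eq:series} term by term, and every term gives $0$ by \eqref{eq:fourier}. Hence $Z(z)=0$ throughout $\operatorname{Re}z>1$.

Now let $z\to1^+$. Since $\varphi_{W_z}\to\varphi_{W_1}$ uniformly, \eqref{eq:residue} and \eqref{eq:bessel} give
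\[
0=\lim_{z\to1^+}(z-1)Z(z)=\frac3{\pi^2}\int_X\varphi_{W_1}\,d(\nu-\nu')=\frac3{\pi^2}\int_0^\infty\psi_a(y)B(y)\,\frac{dy}{y^2}.
\]
This holds for every $a\ge a_*$, and $\omega\ne2$. By Lemma \ref{lem:ode}, $B=0$. Thus $\nu-\nu'$ annihilates $\varphi_W$ for every $W\in C_c^\infty(\R^\times)$.

Next we pass to an arbitrary $\varphi\in\Pi^\infty$. Take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and put
\[
\varphi^{[L]}(g)=\int_\R\widehat\chi(\eta)\,\varphi(gA(L\eta,1))\,d\eta.
\]
These vectors are uniformly bounded, and they correspond under (K2) to $\chi(Ly)W_\varphi(y)$. The function $\chi(y/L)-\chi(Ly)$ lies in $C_c^\infty(\R^\times)$, so $\nu-\nu'$ annihilates $\varphi^{[1/L]}-\varphi^{[L]}$. As $L\to\infty$, we have $\varphi^{[1/L]}\to\varphi$ pointwise. By the theorem of Dani and Smillie \cite{DS}, every orbit of $\{A(\eta,1)\}$ in $X$ is either periodic or equidistributed with respect to $m$. The cusp form $\varphi$ has mean zero along the orbit in both cases, so $\varphi^{[L]}\to0$ pointwise. By dominated convergence, $\nu-\nu'$ annihilates $\varphi$.

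We turn to the non-cuspidal part. Let $U=\{A(\xi,1):\xi\in\R\}$. For $F\in C_c(U\backslash G)$, consider the incomplete Eisenstein series $E_F(g)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}F(\gamma g)$, which lies in $C_c(X)$. The complement of $Y\times H$ in $\Gamma_\infty\backslash G$ is null for the lift of $\nu$. Therefore
\[
\int_XE_F\,d\nu=\int_Y\int_HF(A(0,y)h)\,dh\,d\rho_\nu.
\]
The inner integral depends only on $y$. By Lemma \ref{lem:fourier}, $\nu-\nu'$ annihilates $E_F$.

Finally, take $f\in C_c^\infty(G)$. The convolution $(\nu-\nu')*f$ has the smooth density
\[
\Phi(g)=\int_X\sum_{\gamma\in\Gamma}f(g_1^{-1}\gamma g)\,d(\nu-\nu')(g_1).
\]
The spaces $\Pi^\infty$ and the family of all $E_F$ are stable under right translation, so $\Phi$ is orthogonal to all of them. Orthogonality to the $E_F$ means that $\int_0^1\Phi(A(\xi,1)g)\,d\xi=0$ for all $g$.

Let $g=A(\xi,y)\kappa$ with $y\ge1/2$ and $\kappa$ a rotation; such points cover $X$. The sum over $\gamma$ has $O(y)$ non-zero terms, uniformly in $g_1$. So each left-invariant derivative of $\Phi$ is $O(y)$ at $g$. The operator $y\,\partial/\partial\xi$ is a combination of such derivatives with bounded coefficients, and hence $\partial\Phi/\partial\xi=O(1)$. Since $\Phi$ has mean zero in $\xi$, it is bounded. It therefore lies in the cuspidal subspace of $L^2(X,m)$. Being orthogonal to every $\Pi$, it vanishes. Letting $f$ run through an approximate identity gives $\nu=\nu'$. \qed

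\begin{rem}
Lemma \ref{lem:ode} is false for $\omega=2$: the solution $b(t)=\cos\pi t-\sin(\pi t)/(\pi t)$ has $S_a(b)=0$ for every $a$. This is where the absence of cusp forms of weight $4$ is used.
\end{rem}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:strings}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:strings}]
Every sequence of values $Q\to\infty$ has a subsequence along which $\nu_{x,Q}/\log Q$ and $\nu_{x',Q}/\log Q$ converge vaguely to finite measures $\nu$ and $\nu'$. By Lemma \ref{lem:limit} and the hypothesis, $\rho_{T_n\nu}(Y_a)=\rho_{T_n\nu'}(Y_a)$ for all $n\ge1$ and $a\ge a_*$. Induction on $n$ in \eqref{eq:hecke} gives the hypothesis of Theorem \ref{thm:unique}. So $\nu=\nu'$, and Lemma \ref{lem:limit} gives the conclusion along the subsequence. Since the original sequence was arbitrary, the theorem follows.
\end{proof}

For Theorem \ref{thm:main} we have to normalize by the number of digits, which may be much smaller than $\log Q$. Assume condition (3). Let $\theta_a$ be the common frequency of the digit $a$, and let
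\[
\Theta(b)=1-\sum_{a<b}\theta_a
\]
be the common frequency of the digits that are at least $b$.

\begin{lem}\label{lem:mass}
The measures $\nu_{x,Q}/N(x,Q)$ are uniformly bounded on compact sets. Let $\nu$ be a vague limit of them as $Q\to\infty$ along a sequence. Then $\nu(X)\ll\sum_b\Theta(b)/b$. If $\nu$ is finite, then $\sum_a\theta_a=1$.
\end{lem}

\begin{proof}
For $0<\epsilon<1/2$, let $X_\epsilon$ be the set of lattices with no non-zero vector shorter than $\epsilon$. These sets are compact and their interiors exhaust $X$. The group $V$ preserves lengths, and the vector $(q,-p)g_xh_t$ has squared length
\[
e^{2t}(qx-p)^2+e^{-2t}q^2.
\]
A shortest non-zero vector has length at most $2$. For $1\le t\le\log Q$, it therefore has $1\le|q|\le2Q$. It is a best approximation to $x$, and so it comes from a convergent.

For the convergent $r=p_k/q_k$, the squared length is $2\delta_k\cosh(2t-2t_r)$, where
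\[
\frac1{a_{k+1}+2}<\delta_k=q_k|q_kx-p_k|<\frac1{a_{k+1}}.
\]
This length lies in $[\epsilon,2]$ for a time $O(\log\min(a_{k+1}+1,1/\epsilon))$. Hence
\[
\nu_{x,Q}(X_\epsilon)\ll1+\sum_{q_k\le2Q}\ \sum_{b\le\min(a_{k+1},1/\epsilon)}\frac1b,
\]
with an absolute constant. This proves the first two assertions.

If $a_{k+1}\ge2\epsilon^{-2}$, the length of the $k$th vector decreases from $1/2$ to $\epsilon$ at times $t=\log q_k+O_\epsilon(1)$. This takes time at least $\log(1/(2\epsilon))$, since the logarithm of the length is $1$-Lipschitz in $t$. A primitive vector of length less than $1$ is unique up to sign. So these time intervals are disjoint for different $k$, and during them the lattice lies in $X_\epsilon$. Consequently
\[
\nu(X_\epsilon)\ge\Big(1-\sum_a\theta_a\Big)\log\frac1{2\epsilon}.
\]
Letting $\epsilon\to0$ proves the last assertion.
\end{proof}

Fix a sequence $Q_i\to\infty$ along which $\nu_{x,Q_i}/L_i\to\nu$, where $L_i=N(x,Q_i)$. Put $K_n(Q)=\sum_{M\in\cM_n}N(Mx,Q)$.

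\begin{lem}\label{lem:finite}
The measure $\nu$ is finite.
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{lem:short}, there is a prime $n$ with $\rho_\nu\{y>1/n\}>n+2$. Write $I=I(x,r)$. By Lemma \ref{lem:permute}, the intervals $I(Mx,Mr)$ with $M\in\cM_n$ are $nI$ and the $n$ intervals $(I+j)/n$.

If $I$ has $y>1/n$, then $nI$ contains two integers. Lemma \ref{lem:digits} therefore gives $K_n(Q)\ge\rho_{x,Q}\{y>1/n\}-O(1)$. The set $\{y>1/n\}$ is open, so Lemma \ref{lem:limit} shows that $K_n(Q_i)\ge(n+2)L_i$ for large $i$.

Now fix $b\ge1$ and put $b'=n(b+1)$. If $nI$ contains at least $b'+1$ integers, then $I$ contains at least $b+1$. If $(I+j)/n$ contains at least $b'+1$ integers, then so does $I$. Counting the digits of size at least $b'$ in all the numbers $Mx$, we obtain
\[
(\Theta(b')+o(1))K_n(Q)\le\big(\Theta(b)+n\Theta(b')+o(1)\big)N(x,Q).
\]
Hence $(n+2)\Theta(b')\le\Theta(b)+n\Theta(b')$, and so $\Theta(2nb)\le\Theta(b)/2$ for every $b$. It follows that $\sum_b\Theta(b)/b$ converges. By Lemma \ref{lem:mass}, $\nu$ is finite, a contradiction.
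\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:mass} and \ref{lem:finite}, $\nu$ is finite and $\sum_a\theta_a=1$. In particular, some $\theta_a$ is positive. Lemma \ref{lem:limit} and condition (3) show that $K_n(Q_i)/L_i$ tends to a limit $\kappa_n$, with $\kappa_1=1$, and that
\begin{equation}\label{eq:proportional}
\rho_{T_n\nu}(Y_a)=\kappa_n\theta_a\qquad(n,a\ge1).
\end{equation}
Taking $n=1$, we see that $\nu\ne0$.

We first identify $\theta_a$. The equidistribution theorem for Hecke points \cite{COU,EO} states that, for $\varphi\in C_c(X)$ and every $g\in X$,
\[
\frac{T_n\varphi(g)}{n+1}\to\frac1{m(X)}\int_X\varphi\,dm
\]
as $n\to\infty$ through the primes. By dominated convergence, $T_n\nu/(n+1)\to cm$ vaguely, where $c=\nu(X)/m(X)>0$. Thus $\kappa_n\theta_a/(n+1)\to c\mu_a$ for every $a$. The probability vectors $(\theta_a)$ and $(\mu_a)$ are therefore proportional, and hence equal.

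By \eqref{eq:hecke}, \eqref{eq:fixed}, \eqref{eq:proportional} and induction on $k$, there are constants $c_k$, with $c_1=1$, such that
\[
\rho_\nu^{(k)}(Y_a)=c_k\mu_a\qquad(k,a\ge1).
\]
So the intervals containing at least $a+1$ integers have $\rho_\nu^{(k)}$-measure $c_k\log_2(1+1/a)$. They all have length greater than $a$, and they include every interval of length greater than $a+1$. It follows that, as $t\to\infty$,
\[
\rho_\nu\{2y>t\}=\rho_\nu^{(k)}\{2y>kt\}=\frac{c_k+o(1)}{kt\log2}.
\]
The left side does not depend on $k$, so $c_k=k$. Hence $\rho_\nu^{(k)}(Y_a)=\rho_0^{(k)}(Y_a)$ for all $k$ and $a$. By Theorem \ref{thm:unique}, $\nu=m$.

This holds for every limit point $\nu$. By Lemma \ref{lem:limit},
\[
\frac{N_s(x,Q)+N_{\bar s}(x,Q)}{N(x,Q)}\to2\mu(C_s)
\]
for every string $s$. In particular, $s$ has upper frequency at most $2\mu(C_s)$ in $x$.

Consider the empirical measures of the digit sequence of $x$ under the shift on $\N^\N$. They form a tight family, because $\sum_a\theta_a=1$. Every limit point is a shift-invariant probability measure that is at most $2\mu$ on cylinders. It is therefore absolutely continuous with respect to $\mu$, and it equals $\mu$ by ergodicity. Thus $x$ is CF-normal.
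\end{proof}

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

We may assume that $\mathcal F\subset\bigcup_n\cM_n$. We use the transducers of Raney \cite{Raney}, whose construction we recall.

Let $\mathsf R=\sm1101$ and $\mathsf L=\sm1011$. A positive irrational $x$ is encoded by the word $\mathsf R^{a_0}\mathsf L^{a_1}\mathsf R^{a_2}\cdots$, so that its digits are the lengths of the runs. A finite word $P$ is a prefix of this word exactly when $P^{-1}x>0$. Call a non-negative integer matrix $\sm\alpha\beta\gamma\delta$ a \emph{state} if $\alpha>\gamma$ and $\delta>\beta$. The determinant of a state is at least $\alpha+\delta-1$, so there are finitely many states of each determinant. We consider only the determinants that occur in $\mathcal F$.

By subtracting one row from the other as long as possible, we can write any non-negative integer matrix of positive determinant as $PS$, with $P$ a word and $S$ a state. To compute $Mx$, factor $M=PS$, print $P$, and enter the state $S$. On reading a letter $\mathsf Z$ of $x$ in a state $S$, factor $S\mathsf Z=P'S'$, print $P'$, and enter $S'$. The printed words are prefixes of the word of $Mx$. Their lengths tend to infinity, because the product of the letters read is unbounded.

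Define the \emph{profile} of a finite word to consist of its first run, its last run, and the multiset of the lengths of all its runs. The profile of a concatenation is determined by the profiles of its factors.

Let $l$ be even. For $s=[c_1,\dots,c_l]\in\{1,2\}^l$, feed the word $\mathsf R^{c_1}\mathsf L^{c_2}\cdots\mathsf L^{c_l}$ into each state, and record the final state and the profile of the output. Each output has length $O(l)$, and an integer of size $O(l)$ has $e^{O(\sqrt l)}$ partitions. So there are only $e^{O(\sqrt l)}$ possible records. For large $l$, two different strings $s,s'\in\{1,2\}^l$ have the same record.

Take a CF-normal number $x_0>1$ and cut its digit sequence $a_0,a_1,\dots$ into consecutive blocks of length $l$. Let $x$ be obtained by replacing every block equal to $s$ with $s'$. Fix $M\in\mathcal F$ and compare the computations of $Mx$ and $Mx_0$. At corresponding moments outside the replaced blocks, they are in the same state and have printed words with the same profile. Only $O(1)$ letters are printed during a replaced block or a single step. Hence the numbers of occurrences of a given digit among the first $N$ digits of $Mx$ and of $Mx_0$ differ by $O(1)$. By Vandehey's theorem $Mx_0$ is CF-normal, so $Mx$ is simply normal.

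Suppose that $x$ were CF-normal. The empirical measures of its digit sequence, sampled at the beginnings of the blocks, would then be tight. Their limit points would be bounded by $l\mu$ and invariant under the $l$th power of the shift. Since $\mu$ is mixing, they would equal $\mu$. This is impossible, because no block of $x$ equals $s$. \qed

\section{Further questions}

Our proof uses both multiplication and addition, because it averages over all of $\cM_n$. If $rx$ is simply normal for every rational $r>0$, must $x$ be CF-normal? One can ask the same about the translates $x+r$, or about the matrices whose determinant is a power of $2$.

The proof also uses infinitely many digits, through Davenport's identity. Does a single statistic suffice? For example, suppose that $\frac1k\log q_k(Mx)$ tends to L\'evy's constant $\pi^2/(12\log2)$ for every non-singular integer matrix $M$. Must $x$ be CF-normal? Without the M\"obius inversion in Lemma \ref{lem:fourier}, a formal computation produces the factor $\sum_k\lambda(k)k^{-1/2}$. We therefore expect this question to be connected with the non-vanishing of central values of $L$-functions of cusp forms.

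\begin{thebibliography}{99}

\bibitem{AGC} M. Aka and S. Gonen Cohen, \emph{Equidistribution of Hecke neighbours and continued fraction patterns}, arXiv:2611.15558 (2026).

\bibitem{AS} M. Aka and U. Shapira, \emph{On the evolution of continued fractions in a fixed quadratic field}, J. Anal. Math. \textbf{134} (2018), 335--397.

\bibitem{BH} V. Blomer and G. Harcos, \emph{The spectral decomposition of shifted convolution sums}, Duke Math. J. \textbf{144} (2008), 321--339.

\bibitem{Bugeaud} Y. Bugeaud, \emph{Distribution modulo one and Diophantine approximation}, Cambridge Tracts in Mathematics 193, Cambridge University Press, 2012.

\bibitem{COU} L. Clozel, H. Oh and E. Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. \textbf{144} (2001), 327--351.

\bibitem{DS} S. G. Dani and J. Smillie, \emph{Uniform distribution of horocycle orbits for Fuchsian groups}, Duke Math. J. \textbf{51} (1984), 185--194.

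\bibitem{Davenport} H. Davenport, \emph{On some infinite series involving arithmetical functions (II)}, Quart. J. Math. Oxford \textbf{8} (1937), 313--320.

\bibitem{EFS} M. Einsiedler, L. Fishman and U. Shapira, \emph{Diophantine approximations on fractals}, Geom. Funct. Anal. \textbf{21} (2011), 14--35.

\bibitem{EO} A. Eskin and H. Oh, \emph{Ergodic theoretic proof of equidistribution of Hecke points}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 163--167.

\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An introduction to the theory of numbers}, 6th ed., Oxford University Press, 2008.

\bibitem{Long} C. T. Long, \emph{Note on normal numbers}, Pacific J. Math. \textbf{7} (1957), 1163--1165.

\bibitem{LS} J. H. Loxton and J. W. Sanders, \emph{The kernel of a rule of approximate integration}, J. Austral. Math. Soc. Ser. B \textbf{21} (1980), 257--267.

\bibitem{LRS} W. Luo, Z. Rudnick and P. Sarnak, \emph{The variance of arithmetic measures associated to closed geodesics on the modular surface}, J. Mod. Dyn. \textbf{3} (2009), 271--309.

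\bibitem{Manai} C. Manai, \emph{On normality preserving operations}, arXiv:2609.24665 (2026).

\bibitem{Mauduit} C. Mauduit, \emph{Problem session dedicated to G\'erard Rauzy}, in: Dynamical systems (Luminy--Marseille, 1998), World Scientific, 2000.

\bibitem{Pillai} S. S. Pillai, \emph{On normal numbers}, Proc. Indian Acad. Sci. Sect. A \textbf{12} (1940), 179--184.

\bibitem{Raney} G. N. Raney, \emph{On continued fractions and finite automata}, Math. Ann. \textbf{206} (1973), 265--283.

\bibitem{Series} C. Series, \emph{The modular surface and continued fractions}, J. London Math. Soc. (2) \textbf{31} (1985), 69--80.

\bibitem{Vandehey} J. Vandehey, \emph{Non-trivial matrix actions preserve normality for continued fractions}, Compos. Math. \textbf{153} (2017), 274--293.

\bibitem{Wall} D. D. Wall, \emph{Normal numbers}, Ph.D. thesis, University of California, Berkeley, 1949.

\end{thebibliography}

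\end{document}
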